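\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Gm}{{\mathbb{G}_\mathrm{m}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\tors}{{\mathrm{tors}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Evaluating Brauer classes on surfaces with singular reduction}
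\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective surface over a $p$-adic field whose reduction has rational double points and whose local monodromy is trivial. For large $p$, we determine the evaluation maps of prime-to-$p$ Brauer classes on $X$ in terms of root systems. When $X$ is a del Pezzo surface, this computes its Chow group of zero-cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over a finite extension $k$ of $\Q_p$. Each class in $\Br X$ defines an evaluation map $X(k)\to\Q/\Z$, and computing a Brauer--Manin obstruction means computing these maps. Primes of good reduction were treated by Colliot-Th\'el\`ene and Skorobogatov~\cite{CTSk}. At a bad prime the general methods start from a regular model: see Bright~\cite{Br07,Br15}, Dalawat~\cite{Da05}, and Saito and Sato~\cite{SS}. Bright~\cite{Br13} computed the Brauer groups of singular del Pezzo surfaces with a view to the case in which such a surface is the special fibre. A model with such a fibre need not be regular, however, and it never is when the Picard group of $X$ splits over an unramified extension. To our knowledge, closed formulae in this situation have been confined to particular families, such as Ch\^atelet surfaces~\cite{Da00}.

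Here we treat every model whose special fibre has rational double points and whose local monodromy is trivial, with no condition on the singularities of the total space. The vanishing cycles form a root system $\Phi$, on which the Frobenius $F$ acts. Each root has a \emph{depth}, the order to which the corresponding exceptional divisor deforms. Theorem~\ref{thm:main} lists the values of the evaluation maps on $X(k)$ in terms of $\Phi$, $F$ and the depths. It applies to surfaces of any Kodaira dimension and includes transcendental classes. For a del Pezzo surface, Theorem~\ref{thm:dp} then determines the group $A_0(X)$ of zero-cycle classes of degree zero. If $\E_s$ is the lattice spanned by the roots of depth at least $s$, the answer is
\[
A_0(X)\cong\sum_{s\ge1}\im\bigl(\E_s\cap(F-1)\E_s^*\longrightarrow \Pic\bar X/(F-1)\Pic\bar X\bigr),
\]
except that subsystems of twisted type $A_{2m}$ contribute further explicit classes of order $2$. The depths cannot be dispensed with: Table~\ref{table} shows six different groups $A_0(X)$ for a single special fibre and a single Galois action.

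The proof deforms each singularity to its weighted cone and rescales, so no threefold has to be resolved. Filtering a root system by valuations goes back to Goresky, Kottwitz and MacPherson~\cite{GKM}. In type $A$ the filtration is the cluster picture of~\cite{DDMM}, from which we borrow the word \emph{cluster}. The same surfaces underlie Hales's study of subregular orbital integrals~\cite{Ha}.

The results are local, and they have two limitations. The prime $p$ must exceed a bound depending on the singularity types; for del Pezzo surfaces this is an absolute constant, which we have not made explicit. When the monodromy is non-trivial we obtain only upper and lower bounds for $A_0(X)$ (Proposition~\ref{prop:ram}). These coincide for regular models, where they recover the groups tabulated in~\cite{Br13}.

\section{Surfaces whose reduction has rational double points}

Let $R$ be the ring of integers of $k$, with uniformiser $\pi$, normalised valuation $v$ and residue field $\FF$. Let $K$ be the maximal unramified extension of $k$, with integers $R^\nr$ and Frobenius $F$. A superscript $\nr$ denotes base change to $R^\nr$. For a lattice $M$ with an action of $F$, put $M^*=\Hom(M,\Z)$ and $M_F=M/(F-1)M$. If $b\in M\otimes\Q$ and $(F-1)b\in M$, we write $\partial b$ for the class of $(F-1)b$ in $M_F$.

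Let $T$ be an $R$-torus with cocharacter lattice $M$. Taking valuations of cocycles and evaluating at $F$ identifies $\H^1(k,T)$ with $\H^1(\FF,M)=(M_F)_\tors$. Suppose that a $T$-torsor over $k$ admits an $F$-equivariant map $\val$ from its $K$-points to $M\otimes\Q$, with $\val(ty)=v(t)+\val(y)$. Then
\begin{equation}\label{eq:val}
\text{its class is }\partial\val(y),\text{ for any $K$-point }y.
\end{equation}
For a normal $R$-scheme $V$, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{eq:type}
\H^1(V,T)\cong\Hom_F(M^*,\Pic V^\nr)
\end{equation}
whenever $T(V^\nr)$ has trivial $\H^1$ and $\H^2$ over $\FF$. By Lang's theorem this holds if the units on $V^\nr$ are constant, or if $V$ is the punctured spectrum of a normal complete local ring of dimension $3$ with residue field $\FF$. When $M^*=\Pic V^\nr$, the torsor corresponding to the identity is the \emph{universal torsor}~\cite{CTS87}.

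We recall the theory of simultaneous resolution~\cite{Ar,Sl,Wa}. Let $\Psi$ be an irreducible simply laced root system, with root lattice $Q=Q(\Psi)$, weight lattice $P=P(\Psi)=Q^*$, Weyl group $W$ and Cartan space $\ft$. The rational double point $\varphi(x_1,x_2,x_3)=0$ of type $\Psi$ has a semiuniversal deformation $\varphi+\sum t_ig_i=0$, whose base is $\ft/W$. Over $\ft$ this family has a simultaneous resolution $\cY$, carrying line bundles $\cL_\lambda$ for $\lambda\in P$, and the following hold.
\begin{itemize}
\item[(a)] The simultaneous resolutions of a deformation correspond to the lifts to $\ft$ of its classifying map.
\item[(b)] The singular points of the fibre over $\gamma\in\ft$ correspond to the irreducible components of $\{r\in\Psi: r(\gamma)=0\}$. The exceptional curves correspond to a base of this root system, and $\cL_\lambda$ has degree $\langle\lambda,r\rangle$ on the curve attached to $r$. The exceptional divisor attached to a positive root $r$ deforms precisely over the hyperplane $r=0$.
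\item[(c)] In characteristic zero, $\lambda\mapsto\cL_\lambda$ identifies $P$ with the Picard group of each geometric fibre of $\cY$.
\item[(d)] In types $D$ and $E$ the family is weighted homogeneous. The $x_i$ have integer weights $a_i\ge2$ with no common factor, and the weight $d_i$ of $t_i$ is its degree as a polynomial on $\ft$.
\end{itemize}
These families spread out from characteristic zero to $R^\nr$ once $p$ is large in terms of $\Psi$. Throughout, \emph{$p$ is large} means that this is so for the root systems under discussion and their subsystems, and that $p$ exceeds the orders of their automorphism groups.

By a \emph{germ} we mean a complete local flat $R$-algebra $A$ with residue field $\FF$, such that $A/\pi A$ is geometrically a rational double point and $A[1/\pi]$ is regular. Inertia acts on its vanishing cycles through $W$, by permuting the lifts in~(a). We call $A$ \emph{unramified} if this action is trivial, that is, if there is a lift $\gamma\in\pi\ft(R^\nr)$.

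Let $U$ be the punctured spectrum of an unramified germ. The simultaneous resolution is an isomorphism over $U^\nr$ and contracts only curves, so it identifies $\Pic U^\nr$ with $P$. Changing $\gamma$ changes this identification by an element of $W$. Thus the root system $\Psi\subset(\Pic U^\nr)^*$ and the \emph{depths}
\[
\nu(r)=v(r(\gamma))\ge1\qquad(r\in\Psi)
\]
depend only on $A$, by (a) and (b), and are preserved by $F$. Note that $F$ acts through $\Pic U^\nr$, and need not preserve a base of $\Psi$. Let $\tau$ be the universal torsor on $U$. Each section $x\colon A\to R$ gives a $k$-point of $U$, and hence a class $\tau(x)\in (Q_F)_\tors$.

To describe these classes, consider a simply laced root system $\Phi$, possibly reducible, with depths and an action of $F$ as above. Let $\E$ be its root lattice, and let $\E_s$ be the root lattice of $\Phi_s=\{r\in\Phi:\nu(r)\ge s\}$. An irreducible component of $\Phi_s$ is a \emph{cluster of level $s$}. For an $F$-stable cluster $\Psi$, put
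\[
B(\Psi)=\{\partial b: b\in P(\Psi),\ (F-1)b\in Q(\Psi)\}\subseteq\E_F .
\]
If $\Psi$ has type $D$ or $E$, put $\epsilon(\Psi)=\partial\omega$, where $\omega$ is the fundamental weight of the trivalent vertex. In the usual coordinates this is $\partial e_1$ for $D_n$ with $n$ odd. In all other cases it is zero, since $\omega\in Q(\Psi)$.

A \emph{chain} $\Psi_\bullet$ is a sequence $\Psi_1\supseteq\dots\supseteq\Psi_s$ of $F$-stable clusters, with $\Psi_j$ of level $j$, in which every term except possibly the last has type $D$ or $E$. The chain is \emph{twisted} if $\Psi_s$ has type $A_{n-1}$ and $F$ acts on it by an element outside the Weyl group. In that case $n\ge3$, the roots of $\Psi_s$ are the $e_i-e_l$, and $Fe_i=-e_{\sigma(i)}$ for a permutation $\sigma$. Put $d_{il}=\nu(e_i-e_l)-s+1$ and $d_{ii}=\infty$. A \emph{profile} is a vector
\[
m=\bigl(\min(j,d_{il})\bigr)_{1\le l\le n}\qquad(1\le i\le n,\ j\in\Z_{\ge0})
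\]
which is $\sigma$-invariant and has even sum. Choose $a\in\Z^n$ with $\sum a_l=\frac12\sum m_l$, and put $[m]=\partial(a-m/2)\in\E_F$. This class is independent of $a$, is killed by $2$, and depends only on $m$ modulo $2$. Finally, define
\[
V(\Psi_\bullet)=\epsilon(\Psi_1)+\dots+\epsilon(\Psi_{s-1})+
\begin{cases}
\{[m]: m\text{ a profile}\}&\text{if $\Psi_\bullet$ is twisted,}\\
B(\Psi_s)&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{prop:local}
Let $A$ be an unramified germ with root system $\Psi$, and let $p$ be large. Then
\[
\{0\}\cup\{\tau(x): x\colon A\to R\}=\bigcup_{\Psi_\bullet}V(\Psi_\bullet),
\]
the union being over all chains in $\Psi$.
\end{proposition}

\begin{proof}
We deal with type $A$ directly, and with types $D$ and $E$ by induction on the greatest depth.

\paragraph{Step 1: Type $A_{n-1}$}
By the splitting lemma and Weierstrass preparation, $A$ is the completion at the origin of
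\[
q(x,y)=\prod_{i=1}^n(z-\gamma_i),
\]
where $q$ is the norm form of an \'etale quadratic $R$-algebra. (The unit produced by Weierstrass preparation is a norm, and can be absorbed.) We have $\gamma_i\in\pi R^\nr$ and $\nu(e_i-e_l)=v(\gamma_i-\gamma_l)$. If $n=2$ we may take $q$ to be split, because ternary forms over $\FF$ are isotropic. Write $q=\xi\eta$ over $R^\nr$. The divisors $\xi=z-\gamma_i=0$ generate $\Pic U^\nr$, and the only relation is that their sum vanishes. The universal torsor is therefore
\[
\xi_i\eta_i=z-\gamma_i,\qquad\prod\xi_i=\xi,\qquad\prod\eta_i=\eta .
\]
Frobenius permutes the indices as it permutes the $\gamma_i$. If $q$ is not split, it also exchanges the $\xi$'s with the $\eta$'s; this is the twisted case. Since $\tau(x)$ is locally constant in $x$, we need only consider sections with $\xi\eta\ne0$.

Suppose that $q$ is split. Apply~\eqref{eq:val} with $\val=(v(\xi_i)-v(\xi)/n)_i$. This is a weight whose class in $P/Q=\Z/n\Z$ is $v(\xi)$. Each of the values $v(\xi)=1,\dots,n-1$ is attained by a section. Together with $0$, the classes $\tau(x)$ thus make up $B(\Psi)$.

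Suppose that $q$ is not split. Put $m_i=v(z-\gamma_i)$ and apply~\eqref{eq:val} with $\val=(v(\xi_i)-m_i/2)_i$, to get $\tau(x)=[m]$. An element $z\in\pi R$ comes from a section exactly when $\sum m_i$ is even. In that case $m$ is a profile: take $j=\max m_l$, attained at $l=i$. Conversely, take a profile with $j\ge1$. Its invariance under $\sigma$ means that $\gamma_i$ is congruent modulo $\pi^j$ to some $z\in R$. As $\#\FF>n$, we may choose $z$ incongruent to every $\gamma_l$ modulo $\pi^{j+1}$, and this $z$ realises the profile. The profile with $j=0$ gives $0$.

\paragraph{Step 2: Deformation to the cone}
Now let $\Psi$ have type $D$ or $E$. The usual reduction to normal form, carried out over $\FF$, gives a weighted homogeneous equation for $A/\pi A$. Lift it to a weighted homogeneous $\varphi\in R[x_1,x_2,x_3]$. Then $A$ is the completion at the origin of $\varphi+\sum t_ig_i=0$ for some $t_i\in\pi R$, and over $R^\nr$ a graded change of coordinates turns this family into the standard one. Since $\gamma\in\pi\ft(R^\nr)$, the elements $t_i'=\pi^{-d_i}t_i$ lie in $R$. Consider
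\[
\cC\colon\quad\varphi(x)+\sum t_i'w^{d_i}g_i(x)=0\qquad\text{in }\A^4_R ,
\]
on which $\Gm$ acts with $w$ of weight $1$. The fibre $\cC_\pi$ over $w=\pi$ contains our germ, the fibre $\cC_0$ is the cone $\varphi=0$, and $\cC_1$ is the member of the family corresponding to $\gamma/\pi$. Pulling back $\cY$ along $w\mapsto w\gamma/\pi$ gives a simultaneous resolution of $\cC^\nr$.

Let $\cC^\circ$ be the locus where $w\colon\cC\to\A^1_R$ is smooth, and let $S$ be the generic fibre of $\cC_\pi$. The scheme $\cC^\nr$ is normal and positively graded, and the complement of $\cC^\circ$ has codimension at least $2$. So the units on $\cC^{\circ,\nr}$ are constant. Removing the irreducible principal divisors $\pi=0$ and $w=0$ leaves $S_K\times\Gm$, whence $\Pic\cC^{\circ,\nr}=\Pic S_K$. The leading form $\varphi$ is geometrically irreducible, so the geometric units on $S$ are constant. Hence $\Pic S_K$ injects into the geometric Picard group, and it equals $P$ by~(c).

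By~\eqref{eq:type} there is a universal torsor on $\cC^\circ$. It restricts to $\tau$ on $U$, and we denote it by $\tau$ too.

\paragraph{Step 3: Points on the cone}
The minimal resolution $\tilde\cC_0\to\cC_0$ is smooth over $R$. Over $R^\nr$ its exceptional divisors $D_i$ correspond to the simple roots $r_i$; let $\omega_i$ be the fundamental weights. Let $y\in\cC_0(R)$ be a section other than the vertex, and let $n_i$ be the intersection number of its lift with $D_i$. We claim that
\begin{equation}\label{eq:cone}
\tau(y)=\partial\Bigl(\sum n_i\omega_i\Bigr)\in B(\Psi).
\end{equation}
Write $\lambda\in P$ as $\sum\lambda_ir_i$ with $\lambda_i\in\Q$. The restriction of $\cL_\lambda$ to the punctured cone has a unique extension to a $\Q$-line bundle of degree zero on all exceptional curves, namely $\cL_\lambda(\sum\lambda_iD_i)$. By uniqueness these extensions are compatible with Frobenius, so they define an equivariant map $\val$ on the fibre of $\tau$ at $y$. A generator of $\cL_\lambda$ along $y$ has valuation $\sum\lambda_in_i=\langle\lambda,\sum n_i\omega_i\rangle$. Now~\eqref{eq:cone} follows from~\eqref{eq:val}.

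For $x\in k^3$, put $\rho(x)=\min_i v(x_i)/a_i$. Every non-zero element of $B(\Psi)$ is $\tau(y)$ for some $y$ on the cone with $0<\rho(y)<1$. Indeed, a non-zero $F$-invariant class in $P/Q$ contains a unique minuscule fundamental weight $\omega_i$, and $D_i$ is then defined over $R$. Take a section meeting $D_i$ transversally and meeting no other exceptional divisor. Since $D_i$ has multiplicity $1$ in the fundamental cycle, the least valuation of a coordinate of $y$ is $1$. By~(d), $0<\rho(y)\le1/2$.

\paragraph{Step 4: Sections with $\rho<1$}
We show that $\tau$ takes the same set of values on the points of $\cC_\pi(R)$ with $0<\rho<1$ as on the points of $\cC_0(R)$ with $0<\rho<1$.

Let $(x,w_0)$ be a point of either kind. Choose a finite Galois extension of $k$, with integers $R'$, containing an element $u$ of valuation $\rho(x)$, and put $x_i'=u^{-a_i}x_i$. Introduce a variable $Z$. Modulo the maximal ideal of $R'$, the equation
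\[
\varphi(x')+\sum t_i'(\pi Z/u)^{d_i}g_i(x')=0
\]
becomes $\varphi=0$, and $x'$ reduces to a non-zero, hence smooth, point of that cone. Say $\partial\varphi/\partial x_1\neq0$ there. Keep $x_2'$ and $x_3'$ fixed. Hensel's lemma gives a unique solution $x_1'(Z)$ in the ring $R'\langle Z\rangle$ of restricted power series which is congruent to $x_1'$. By uniqueness, $u^{a_1}x_1'(Z)$ has coefficients in $k$ and takes the value $x_1$ at $Z=w_0/\pi$. We obtain a morphism
\[
\Spec k\langle Z\rangle\to\cC^\circ,\qquad w=\pi Z,
\]
passing through $(x,w_0)$, along which $\rho$ is constant.

It remains to see that $\tau$ has the same class at $Z=0$ and $Z=1$. Let $k_1/k$ be a finite unramified extension splitting the torus. As $k_1\langle Z\rangle$ is a principal ideal domain, the pull-back of $\tau$ is given by a cocycle with values in $Q\otimes k_1\langle Z\rangle^\times$. A unit of $k_1\langle Z\rangle$ has the same valuation at every point of the closed unit disc, so the two classes agree.

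Thus, by Step~3, the classes of the sections of $A$ with $\rho<1$, together with $0$, make up $B(\Psi)$.

\paragraph{Step 5: Rescaling}
Pull $\tau$ back to $\Gm\times\cC^\circ$ by the action and by the projection. The difference of these two torsors is trivial over $R^\nr$, because $\Pic(\Gm\times\cC^{\circ,\nr})=\Pic\cC^{\circ,\nr}$. All units come from $\Gm$, so the difference is pulled back from $\Gm$. Hence there is a class $\epsilon$ with
\[
\tau(\pi\cdot y)=\tau(y)+\epsilon\qquad\text{for all }y\in\cC^\circ(k).
\]
To find $\epsilon$, take $y\in\cC_0(R)$ reducing to a point with trivial stabiliser. Then $\tau(y)=0$ by Lang's theorem, while $\pi\cdot y$ meets only the central exceptional divisor, and does so transversally. By~\eqref{eq:cone}, $\epsilon=\epsilon(\Psi)$.

The sections of $A$ with $\rho\ge1$ are exactly the points $\pi\cdot x'$ with $x'\in\cC_1(R)$. If $x'$ reduces to a smooth point, then $\tau(\pi\cdot x')=\epsilon(\Psi)$, which already lies in $B(\Psi)$. Otherwise $x'$ is a section of the germ $A'$ of $\cC_1$ at a rational singular point of the special fibre. By~(b), these germs correspond to the $F$-stable clusters $\Psi'$ of level $2$. Each is unramified, with root system $\Psi'$ and depths $\nu-1$. By~\eqref{eq:type}, $\tau$ restricts on $A'$ to the push-forward of the universal torsor $\tau'$ along $Q(\Psi')\subseteq Q(\Psi)$. So
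\[
\tau(\pi\cdot x')=\epsilon(\Psi)+\tau'(x').
\]
By induction, these classes, together with $\epsilon(\Psi)$, account for the chains of length at least $2$. The chain of length $1$ was accounted for in Step~4.
\end{proof}

Now let $\cX$ be a flat projective $R$-scheme whose generic fibre $X$ is a smooth, geometrically connected surface, and whose geometric special fibre $\bar Y$ has at worst rational double points. We call $\cX$ \emph{unramified} if inertia acts trivially on the vanishing cycles at every singular point. This holds if $\H^2(\bar X,\Q_\ell)$ is unramified for some $\ell\ne p$. Let $\Phi$ be the disjoint union of the root systems of the singular points of $\bar Y$, and let $\cX^\circ$ be the smooth locus of $\cX\to\Spec R$. Define
\[
c\colon X(k)\to(\E_F)_\tors
\]
by $c(x)=0$ if $x$ reduces into $\cX^\circ$, and by $c(x)=\tau(x)$ if $x$ is a section of a singular germ.

\begin{theorem}\label{thm:main}
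Let $\cX$ be unramified and let $p$ be large. Every class $\alpha\in\Br\cX^\circ$ of order prime to $p$ determines a class $\theta(\alpha)\in\H^1(\FF,\E^*)$ such that
\[
\inv\alpha(x)=\langle\theta(\alpha),c(x)\rangle\qquad\text{for all }x\in X(k),
\]
the pairing being that of local Tate duality. Moreover,
\[
\{0\}\cup c(X(k))=\{0\}\cup\bigcup_{\Psi_\bullet}V(\Psi_\bullet),
\]
the union being over all chains in $\Phi$.

If $\bar X$ has no non-trivial connected cyclic \'etale cover of degree prime to $p$, then every class in $\Br X$ of order prime to $p$ is the sum of such an $\alpha$ and a constant class.
\end{theorem}

\begin{proof}
Let $U$ be the punctured germ at a singular point, and let $\cY'$ be its simultaneous resolution over $R^\nr$. For $n$ prime to $p$, proper base change gives $\H^2(\cY',\mu_n)=P/nP$. This group is generated by line bundles, so $(\Br\cY')[n]=0$. By purity, $(\Br U^\nr)[n]=0$. Thus $\alpha|_U$ lies in
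\[
\ker(\Br U\to\Br U^\nr)\cong\H^1(\FF,P),
\]
and so equals $a\cup\tau$ for a unique $a\in\H^1(\FF,P)$. These classes $a$ make up $\theta(\alpha)$; at singular points which are not rational we use Shapiro's lemma. The formula for $\inv\alpha(x)$ follows for points with singular reduction. For the other points both sides vanish, since $\Br R=0$.

The description of $c(X(k))$ is Proposition~\ref{prop:local}.

For the last statement, the local resolutions glue to a smooth proper algebraic space over $R^\nr$. Its special fibre has no cyclic covers of degree prime to $p$, by smooth proper base change. So a class in $\Br X$ of order prime to $p$ has residue in $\H^1(\FF,\Q/\Z)$ along the special fibre of $\cX^\circ$. After subtracting a constant class with the same residue, it extends to $\cX^\circ$ by purity.
\end{proof}

The last statement covers rational surfaces, K3 surfaces and surfaces in $\mathbb{P}^3$. Liedtke and Matsumoto~\cite{LM} showed that models with rational double points arise naturally for K3 surfaces acquiring good reduction over an unramified extension.

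Passing to an extension $L/k$ with ramification index $e$ and residue degree $f$ replaces $F$ by $F^f$ and multiplies all depths by $e$. Corestriction corresponds to the projection $\E_{F^f}\to\E_F$. Using it we extend $c$ to zero-cycles, and the formula for $\inv\alpha$ remains valid. Let $N\subseteq\E_F$ be the sum over all $s$ of the images of $\E_s\cap(F-1)\E_s^*$. Let $N'$ be the group generated by $N$ and by the images of the classes $[m]$ attached to twisted chains for the powers $F^f$, $f\ge1$.

\begin{corollary}\label{cor:cycles}
Let $\cX$ be unramified and let $p$ be large. The image under $c$ of the zero-cycles of degree zero on $X$ is $N'$. The quotient $N'/N$ is killed by $2$. It vanishes unless some power of $F$ stabilises a cluster of type $A_{2m}$ and acts on it by an element outside the Weyl group.
\end{corollary}

\begin{proof}
By the Lang--Weil estimates, $X$ has a zero-cycle of degree $1$ supported on points with smooth reduction. So the image $I$ in question is generated by the sets $V(\Psi_\bullet)$ over all finite extensions of $k$. By Shapiro's lemma, $N$ is generated by the groups $B(\Psi)$, formed for all clusters $\Psi$ and all powers of $F$ stabilising them. In particular $N$ contains all the classes $\epsilon(\Psi)$.

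To prove $I\subseteq N'$, consider a profile $(\min(j,ed_{il}))_l$ with $j\geq 1$, over an extension with ramification index $e$. Put $j_0=\lceil j/e\rceil$ and $J=\{l: d_{il}\ge j_0\}$; the set $J$ is $\sigma$-stable. If $e$ is odd, the profile is congruent modulo $2$ to $(\min(j_0,d_{il}))_l$ or to $(\min(j_0-1,d_{il}))_l$, so its class lies in $N'$. If $e$ is even, it is congruent to $0$ or to the indicator vector $1_J$. In the latter case $\#J$ is even, and $[1_J]$ generates $B(\Psi_J)$, where $\Psi_J$ is the cluster with index set $J$.

Conversely, $I$ contains each class $[m]$, since $0$ is a profile. It remains to show that $B(\Psi)\subseteq I$ for every cluster $\Psi$. After an unramified extension we may assume that $\Psi$ is $F$-stable. If it has type $D$ or $E$, it ends a chain and we are done. Otherwise let $\Psi'$ be the type $A$ cluster of least level containing $\Psi$; it ends a chain. If that chain is not twisted, then $B(\Psi')$ is the whole image of $\H^1(\FF,Q(\Psi'))$, because this group is generated by $(F-1)e_1$. So $B(\Psi)\subseteq B(\Psi')\subseteq I$. If the chain is twisted, write $\Psi=\Psi_J$. Then $F$ acts as $-1$ on $P(\Psi)/Q(\Psi)$, so $B(\Psi)=0$ unless $\#J$ is even. In that case take $e=2$ and $j$ odd in the previous paragraph, to realise the generator $[1_J]$.

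Finally, each $[m]$ is killed by $2$, and each profile is a sum of vectors $1_J$ with $J$ running through nested $\sigma$-stable sets. Under the hypothesis of the last statement, each such $J$ has even size or is the singleton $\{i\}$. The singleton occurs an even number of times, so $[m]\in N$.
\end{proof}

\section{Del Pezzo surfaces with singular reduction}

From now on $\bar Y$ is a singular del Pezzo surface, so that $X$ is a del Pezzo surface. The root system $\Phi$ has rank at most $8$, so $p$ is large as soon as it exceeds an absolute constant. The intersection pairing identifies $\Lambda=\Pic\bar X$ with its dual. Restriction to the germs gives a map $\Lambda\to\E^*$, and the dual map is a Galois-equivariant embedding $\E\subseteq\Lambda$. By~\cite{Br13}, the cokernel of $\Lambda\to\E^*$ is $\Br\bar Y$.

Let $G$ be the image of the Galois group of $k$ in the automorphism group of $\Lambda$, and let $T_X$ be the torus with character lattice $\Lambda$. We use the following theorem of Bloch, Colliot-Th\'el\`ene and Sansuc~\cite{Bl,CTS81,CT83}. For a geometrically rational surface over a $p$-adic field, the characteristic homomorphism
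\[
A_0(X)\to\H^1(k,T_X)\cong(\Lambda_G)_\tors
\]
is injective, and it is computed by evaluating any universal torsor. The isomorphism here is that of Tate and Nakayama. We regard $A_0(X)$ as a subgroup of $\Lambda_G$.

\begin{theorem}\label{thm:dp}
Suppose that $\Pic\bar X$ splits over an unramified extension of $k$, and that $p$ is large. Then $A_0(X)$ is the image of $N'$ in $\Lambda_F$. If $o\in X(k)$ has smooth reduction, then the set of classes $[x]-[o]$, for $x\in X(k)$, is the image of $\{0\}\cup\bigcup V(\Psi_\bullet)$.
\end{theorem}

\begin{proof}
The model $\cX$ is unramified. Its special fibre is irreducible and $\Br K=0$, so $\Pic\cX^{\circ,\nr}=\Pic X_K=\Lambda$. By~\eqref{eq:type} there is a universal torsor on $\cX^\circ$. Its class vanishes at points with smooth reduction, by Lang's theorem. On each punctured germ it is the push-forward of $\tau$ along $\E\subseteq\Lambda$, again by~\eqref{eq:type}. The characteristic homomorphism is therefore $c$ followed by $\E_F\to\Lambda_F$. Now apply Corollary~\ref{cor:cycles} and Theorem~\ref{thm:main}.
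\end{proof}

The same proof applies to any geometrically rational surface with an unramified model. As a check, take $y^2-uz^2=x(x-b_1)(x-b_2)$, with $u$ a non-square unit and $v(b_1)=v(b_2)=d\ge1$. This has a germ of twisted type $A_2$. Listing the profiles gives $A_0(X)=(\Z/2\Z)^2$ for $d$ odd. For $d$ even it gives $\Z/2\Z$ if $v(b_1-b_2)>d$, and $0$ otherwise. These are the known values; see~\cite{Da00}.

When the splitting field is ramified, the lattices $\E_s$ are still defined after a finite extension. Up to renumbering they are independent of that extension, and they are stable under $G$.

\begin{proposition}\label{prop:ram}
Let $p$ be large, with no hypothesis on the splitting field. Then, inside $\Lambda_G$,
\[
\sum_{g\in G}\sum_{s}\im\bigl(\E_s\cap(g-1)\E_s^*\bigr)\subseteq A_0(X)\subseteq\im(\E).
\]
If $\cX$ is regular, both inclusions are equalities, and $A_0(X)\cong\Br\bar Y$ after a finite unramified extension of $k$.
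\end{proposition}

\begin{proof}
Let $k_0$ be the splitting field of $\Lambda$. Given $g\in G$, lift it to an automorphism of $k_0K$ inducing a positive integer power of $F$ on $K$. The fixed field $L$ of this lift is finite over $k$, and $k_0L/L$ is unramified with Frobenius $g$. Theorem~\ref{thm:dp} over $L$, followed by the norm, gives the first inclusion.

The order of $A_0(X)$ is prime to $p$. For the second inclusion it is therefore enough to show that a homomorphism $\kappa\colon\Lambda_G\to\Z/n\Z$, with $n$ prime to $p$, kills $A_0(X)$ if it kills $\E$. View $\kappa$ as an invariant element of $\H^2(\bar X,\mu_n)$. By the exact sequence
\[
0\to\H^2(\bar Y,\mu_n)\to\H^2(\bar X,\mu_n)\to\E^*/n\E^*,
\]
it comes from an $F$-invariant class on $\bar Y$. Since $\FF$ has cohomological dimension $1$, this class descends to the special fibre, and it lifts to $\H^2(\cX,\mu_n)$ by proper base change. The resulting Brauer class maps to the Bockstein of $\kappa$ in $\H^1(k,\Lambda)$, up to sign, so it pairs with $A_0(X)$ through $\pm\kappa$. Being defined on $\cX$, it vanishes at every closed point of $X$.

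Suppose that $\cX$ is regular. At a singular point with Coxeter number $h$, the deformation parameter of degree $h$ then has valuation $1$. So $\gamma$ has valuation $1/h$, and a generator $g$ of inertia has an eigenvalue of order $h$ on $\ft$. It is therefore a Coxeter element~\cite{Ko}, and a Coxeter element satisfies $(g-1)P=Q$. Hence $(g-1)\E^*=\E$ and the two bounds agree. After an unramified extension we have $G=\langle g\rangle$. As $g$ acts trivially on $\E^\perp$, the map $g-1$ identifies the cokernel of $\Lambda\to\E^*$ with $\E/(g-1)\Lambda=A_0(X)$.
\end{proof}

The regular case is also accessible by the methods of~\cite{Br15,SS}. There the special fibre controls $A_0(X)$. The following example shows how far this is from being true in general.

Let $u\in R$ be a non-square unit, and let $\gamma\in\pi\ft(R)$ be a regular element in type $E_6$, with invariants $t_i$ of degree $i$. Let $X$ be the del Pezzo surface of degree $2$ with affine equation
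\[
uw^2=y^3+x^4+y(t_2x^2+t_5x+t_8)+t_6x^2+t_9x+t_{12}.
\]
The special fibre is always $uw^2=y^3+x^4$, which has a single $E_6$ singularity and trivial geometric Brauer group. Frobenius always acts on $\Lambda$ as the Geiser involution. It therefore acts as $-1$ on $\E$, and $\E_F=\E/2\E$ injects into $\Lambda_F$. For any parabolic subsystem $\Phi'\subsetneq E_6$ we may choose $\gamma$ so that the roots of $\Phi'$ have depth $2$ and all the others have depth $1$. Table~\ref{table} gives the result of Theorem~\ref{thm:dp} in six cases.

\begin{table}[ht]
\caption{Del Pezzo surfaces of degree $2$ reducing to $uw^2=y^3+x^4$}
\label{table}
\begin{tabular}{llc}
Roots of depth $2$ & $A_0(X)$ & Classes of rational points\\
\hline
none & $0$ & $1$\\
$A_1$ & $\Z/2\Z$ & $2$\\
$D_4$ & $(\Z/2\Z)^2$ & $4$\\
$3A_1$ & $(\Z/2\Z)^3$ & $4$\\
$A_4$ & $(\Z/2\Z)^4$ & $6$\\
$A_4+A_1$ & $(\Z/2\Z)^5$ & $7$
\end{tabular}
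\end{table}

\end{document}
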